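\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\usepackage{amssymb}

\newcommand{\NN}{\mathbb{N}_0}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\mult}{\mathrm{mult}}

\begin{document}

\title[Rational and non-rational Hilbert series]
{Rational and non-rational Hilbert series\\ in noncommutative invariant theory}
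\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16R10, 13A50, 13D40, 14C20, 16W22, 03D35.}

\keywords{Hilbert series, relatively free algebras, Hilbert's fourteenth problem, fat points, Diophantine equations}

\begin{abstract}
Domokos and Drensky proved that the invariants of a linear group in a relatively free associative algebra have a rational Hilbert series, provided that the group has a finite generation property in commutative invariant theory. We replace this property by a strictly weaker one, which is necessary and sufficient for the multigraded form of their theorem. We also show that some hypothesis is needed: up to a rational summand and a rescaling of degrees, the series counting the solutions of any Diophantine equation is the Hilbert series of an algebra of polynomial invariants. This solves a problem of Domokos and Drensky. The construction gives a single group whose invariants have a transcendental Hilbert series in every proper variety of algebras, and it shows that rationality is algorithmically undecidable. In the commutative case non-rational series occur already for a vector group, and for a three-dimensional group whose unipotent radical has the least possible dimension, namely two.
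\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $V$ be a vector space of finite dimension $n\ge 2$ over a field $K$ of characteristic $0$, and let $\fR$ be a variety of unital associative $K$-algebras. We assume throughout that $\fR$ is {\it proper}, by which we mean that it satisfies a non-trivial polynomial identity and contains a non-zero algebra. The {\it relatively free algebra} $F_n(\fR)$ is the quotient of the tensor algebra $K\langle V\rangle$ by the ideal of identities of $\fR$. It is graded, the group $GL_n=GL(V)$ acts on it, and it maps equivariantly onto the symmetric algebra $S(V)$, the relatively free algebra of the commutative variety. For a subgroup $G\le GL_n$ we study the Hilbert series
\[
H(F_n(\fR)^G,q)=\sum_{d\ge 0}\dim (F_n(\fR)^G_d)\,q^d .
\]

For the trivial group this series is rational by a theorem of Belov \cite{Bel}, which Berele \cite{Ber} refined to the multigraded setting. Several classical groups were treated in \cite{BBDGK}. The most general result known to us is due to Domokos and Drensky \cite[Theorem 5.1]{DD}: the series is rational, with a product of binomials $1-q^d$ as denominator, if $G$ satisfies the following condition.
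\begin{itemize}
\item[(FG)] The algebra $R^G$ is finitely generated whenever $GL_n$ acts rationally, by graded automorphisms, on a finitely generated commutative graded algebra $R$.
\end{itemize}
They also computed the Hilbert series of Steinberg's counterexample to Hilbert's fourteenth problem and found it to be rational. This leaves room for the possibility that no hypothesis on $G$ is needed, and they asked in \cite[Problem 4.3]{DD} whether an algebra of commutative polynomial invariants can have a non-rational Hilbert series.

We first weaken the hypothesis. By Theorem~\ref{thm:criterion} it is enough that one commutative algebra, $S(V^{\oplus n})^G$, has a nice rational multigraded Hilbert series, and this condition is also necessary for the multigraded form of the conclusion. It holds for some groups for which not even $S(V)^G$ is finitely generated (Corollary~\ref{cor:strict}).

Our main result, Theorem~\ref{thm:main}, shows how far the statement without any hypothesis is from being true. To every polynomial $\Theta\in\mathbb{Z}[X_1,\ldots,X_s]$ we attach a connected solvable group $G$ such that for all proper $\fR$
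\[
H(F_n(\fR)^G,q)=\text{a rational function}+\sum_{\mu\in\NN^s,\ \Theta(\mu)=0}c_{\fR}(\mu)\,q^{\gamma_0+\gamma|\mu|}.
\]
Here $|\mu|$ is the sum of the coordinates of $\mu$, the positive integers $\gamma_0,\gamma$ depend only on $\Theta$, and the $c_{\fR}(\mu)$ are positive integers, equal to $1$ in the commutative case. Hence one group has a transcendental Hilbert series in all proper varieties at once (Corollary~\ref{cor:transcendental}), which in particular solves \cite[Problem 4.3]{DD}. Moreover, no algorithmically decidable condition on $G$ is equivalent to rationality (Corollary~\ref{cor:undecidable}).

The construction combines several known ideas. Invariants are translated into linear systems with fat base points as in the work of Nagata \cite{N} and Mukai \cite{Mu}. The points are placed on a curve, as in Zariski's example \cite{Z} of a section ring that is not finitely generated. Our curve is rational with one cusp, and the fact that the theta divisor of such a curve has a polynomial equation is familiar from soliton theory, see \cite{SW}. Irrational growth of linear systems goes back to Cutkosky and Srinivas \cite{CS}. Chen, Elizondo and Yang \cite{CEY} proved that the multigraded Hilbert series of certain Cox rings arising from Nagata's construction are transcendental, but such a statement does not pass automatically to a one-variable specialization. The irrational nef rays supplied by the recent proof of Nagata's conjecture \cite{O} suggest another approach to the commutative problem; we do not use them.

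Section~\ref{sec:criterion} contains the criterion. In Section~\ref{sec:fat} we compute the dimensions of the relevant linear systems, in Section~\ref{sec:group} we construct the group, and in Section~\ref{sec:applications} we deduce the main theorem and its corollaries. In Section~\ref{sec:small} we look for small groups. Tevelev \cite{T} recently showed that the invariants of a linear action of $\Ga^2$ need not be finitely generated. Using quartic surfaces in the manner of Cutkosky \cite{Cu} and K\"uronya \cite{Ku}, we prove in Theorem~\ref{thm:small} that over $\CC$ the series $H(S(V)^G,q)$ can be non-rational for $G=\Ga^2\rtimes\Gm$, and also for a vector group. Groups with unipotent radical of dimension at most one always give rational series. Thus among groups of dimension at most two only those with identity component $\Ga^2$ remain, and we do not settle that case.

\section{A characterization of groups with nice Hilbert series}\label{sec:criterion}

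\begin{definition}
A series in $\QQ[[u_1,\ldots,u_r]]$ is {\it nice} if it is a polynomial divided by a finite product of binomials $1-u^{\alpha}$ with $0\ne\alpha\in\NN^r$. A function $f:\NN^r\to\QQ$ is {\it piecewise quasi-polynomial} if $\NN^r$ can be partitioned by finitely many rational polyhedra, not necessarily of full dimension, on each of which $f$ agrees with a quasi-polynomial. Such functions are extended by zero to $\mathbb{Z}^r$.
\end{definition}

By \cite[Theorem 1.10]{W}, a function $f$ is piecewise quasi-polynomial if and only if $\sum f(\alpha)u^\alpha$ is nice. By the same theorem, the number of solutions in non-negative integers of an integral system of linear equations and inequalities, if always finite, is a piecewise quasi-polynomial function of parameters entering the system linearly. It is clear from the definition that piecewise quasi-polynomials are closed under sums, products, integral affine substitutions, and multiplication by characteristic functions of rational polyhedra.

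\begin{lemma}\label{lemma:sum}
Let $f(\eta,\alpha)$ be piecewise quasi-polynomial, and suppose that for each $\alpha$ it vanishes for all but finitely many $\eta$. Then $\sum_{\alpha}\sum_\eta f(\eta,\alpha)u^\alpha$ is nice.
\end{lemma}

\begin{proof}
Write $\Phi=\sum f(\eta,\alpha)t^\eta u^\alpha=P/(Q_1Q_2)$, where $Q_1$ is the product of the binomials not involving $u$, and $Q_2$ is the product of the others. We have $\Phi\in\QQ[t][[u]]$. So $P/Q_1=\Phi Q_2$ lies in $\QQ[t][[u]]$ and has bounded degree in $u$, that is, it is a polynomial. Now set all $t_i$ equal to $1$.
\end{proof}

Let $L=GL_{n_1}\times\cdots\times GL_{n_p}$, where $\sum n_i=n$, be a block diagonal subgroup of $GL_n$. Write $W_\eta$ for the irreducible polynomial representation of $L$ with highest weight $\eta\in\NN^n$, and $[Z:W_\eta]$ for its multiplicity in a representation $Z$. If $\eta$ is not dominant, we put $W_\eta=0$ and $[Z:W_\eta]=0$. For $L=GL_n$ we write $L_\lambda$ instead of $W_\lambda$. The algebra $F_{nr}(\fR)$ generated by $V^{\oplus r}$ is graded by $\NN^r$, and $GL_n$ acts diagonally on each component $F_{nr}(\fR)_\alpha$. The following argument is in the spirit of Berele's treatment of cocharacters in \cite{Ber}.

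\begin{proposition}\label{prop:transfer}
If $f:\NN^n\to\QQ$ is piecewise quasi-polynomial, then for every proper variety $\fR$ and every $r\ge1$ the series
\[
\sum_{\alpha\in\NN^r}\sum_{\eta}[F_{nr}(\fR)_\alpha:W_\eta]\,f(\eta)\,u^\alpha
\]
is nice.
\end{proposition}

\begin{proof}
By \cite[Theorem 1]{Ber}, the Hilbert series of $F_{nr}(\fR)$ in $nr$ variables $t_{ij}$, one for each generator, is nice. The substitution $t_{ij}=t_iu_j$ turns it into the nice series $\Phi(t,u)=\sum_\alpha \mathrm{ch}(F_{nr}(\fR)_\alpha)u^\alpha$. By the Weyl character formula, for dominant $\eta$ the multiplicity $[F_{nr}(\fR)_\alpha:W_\eta]$ is the coefficient of $t^\eta u^\alpha$ in $\Phi\cdot\prod(1-t_j/t_i)$, where the product is over the pairs $i<j$ in the same block. So this multiplicity is a piecewise quasi-polynomial function of $(\eta,\alpha)$. Multiply it by $f(\eta)$ and apply Lemma~\ref{lemma:sum}.
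\end{proof}

\begin{theorem}\label{thm:criterion}
For a subgroup $G\le GL_n$ the following are equivalent.
\begin{itemize}
\item[(i)] The function $\lambda\mapsto\dim L_\lambda^G$ on $\NN^n$ is piecewise quasi-polynomial.
\item[(ii)] The series $H(S(V^{\oplus n})^G,u_1,\ldots,u_n)$ is nice.
\item[(iii)] The series $H(F_{nr}(\fR)^G,u_1,\ldots,u_r)$ is nice for every proper variety $\fR$ and every $r\ge 1$.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:transfer} with $L=GL_n$ and $f(\lambda)=\dim L_\lambda^G$ shows that (i) implies (iii), and (ii) is a special case of (iii). By the Cauchy formula the series in (ii) is $\sum_\lambda \dim (L_\lambda^G)s_\lambda(u)$, where $s_\lambda$ is the Schur function. So for a partition $\lambda$ the number $\dim L_\lambda^G$ is the coefficient of $u^\lambda$ in the product of this series with $\prod_{i<j}(1-u_j/u_i)$. Hence (ii) implies (i).
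\end{proof}

\begin{remark}\label{remark:FG}
If $S(V^{\oplus n})^G$ is finitely generated, in particular if (FG) holds, then (ii) follows from the Hilbert--Serre Theorem. So the case $r=1$ of (iii) contains \cite[Theorem 5.1]{DD}.
\end{remark}

\section{Fat points on a monomial curve}\label{sec:fat}

In this section and the next, $K$ is algebraically closed. We fix a polynomial $\Theta=\sum\theta_\alpha X^\alpha\in\mathbb{Z}[X_1,\ldots,X_s]$, where $s\ge1$. We write $x^+=\max(x,0)$.

\begin{lemma}\label{lemma:coefficient}
There are integers $N\ge 5$ and $0<\varepsilon_1<\cdots<\varepsilon_s<N$, and a polynomial $\phi_0\in 1+t\,\QQ[t]$, such that $\Theta$ is the coefficient of $t^{N-1}$ in
\[
\phi_0(t)\exp(X_1t^{\varepsilon_1}+\cdots+X_st^{\varepsilon_s}).
\]
\end{lemma}

\begin{proof}
Let $b\ge 2$ be an integer greater than $\deg\Theta$, and put $\varepsilon_l=b^s+b^{l-1}$ and $N=b^{s+1}+1$. If $|\alpha|<b$, then the digits of $\alpha\cdot\varepsilon$ in base $b$ are $\alpha_1,\ldots,\alpha_s,|\alpha|$. So these numbers are distinct and less than $N-1$. If $|\alpha|\ge b$, then $\alpha\cdot\varepsilon>N-1$. As the exponential equals $\sum X^\alpha t^{\alpha\cdot\varepsilon}/\alpha!$, we may take $\phi_0=1+\sum\alpha!\,\theta_\alpha t^{N-1-\alpha\cdot\varepsilon}$.
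\end{proof}

Put $c=2N-1$, and let $C\subset\PP^N$ be the curve of degree $c$ parametrized by
\[
p(t)=(1,t^N,t^{N+1},\ldots,t^{2N-1}).
\]
It is smooth except at $t=0$, where its local ring is $K+t^N\cO_{\PP^1,0}$. For $b\in\mathbb{Z}$ and a unit $\phi$ of $K[t]/(t^N)$, let $\cL(b,\phi)$ be the line bundle of degree $b$ on $C$ whose local sections are the rational functions of $t$ that have a pole of order at most $b$ at infinity, are regular elsewhere, and are congruent modulo $t^N$ to a scalar multiple of $\phi$ at $t=0$. Then
\[
\cL(b,\phi)\otimes\cL(b',\phi')=\cL(b+b',\phi\phi'),\qquad \cO_C(1)\cong\cL(c,1).
\]
The global sections of $\cL(b,\phi)$ are the polynomials of degree at most $b$ that lie in $K\phi$ modulo $t^N$. The local sections divisible by $t^N$ form a subsheaf of colength one, which is the direct image of $\cO_{\PP^1}(b-N)$. Consequently
\begin{equation}\label{eq:line}
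\chi(\cL(b,\phi))=b-N+2,\qquad H^1(\cL(b,\phi))=0\quad\text{for } b\ge N-1.
\end{equation}
For $b\ge N$ the bundle is generated by two global sections: $t^b$, and the polynomial of degree less than $N$ representing $\phi$.

Let $\cI$ be the ideal sheaf of $C$. The next lemma is an instance of a known bound for powers of ideals of curves, cf.\ \cite{Ch}.

\begin{lemma}\label{lemma:regular}
For $j\ge1$ the sheaf $\cI^j$ is $3j$-regular in the sense of Castelnuovo and Mumford.
\end{lemma}

\begin{proof}
The quadrics restrict to the span of $1,t^N,\ldots,t^{2c}$, which is all of $H^0(\cO_C(2))$. Also $H^1(\cO_C(1))=0$ by \eqref{eq:line}. Hence $\cI$ is $3$-regular, and so it has a resolution whose $i$th term $\mathcal{F}_i$ is a sum of copies of $\cO(-3-i)$, see \cite[Section 1.8]{Laz}. The complex
\[
\cdots\to\mathcal{F}_1\otimes\cI^{j-1}\to\mathcal{F}_0\otimes\cI^{j-1}\to\cI^j\to0
\]
is exact at $\cI^j$. Its other homology sheaves are supported on $C$, so their twists have no cohomology in degrees at least $2$. Splitting the complex into short exact sequences, we see that for $a\ge1$ the group $H^a(\cI^j(3j-a))$ vanishes if $H^{a+i}(\mathcal{F}_i\otimes\cI^{j-1}(3j-a))=0$ for all $i\ge 0$. The latter holds by induction on $j$.
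\end{proof}

Put $e=29$ and $b_0=N-2$. For $1\le l\le s$ put $b_l=0$ and $\phi_l=\exp(t^{\varepsilon_l})$ modulo $t^N$. Choose polynomials $\beta_0,\ldots,\beta_s\in\QQ[t]$ such that
\[
\deg\beta_l=ec-b_l,\qquad \beta_l\equiv\phi_l^{-1}\pmod{t^N},
\]
and $\beta_0\cdots\beta_s$ has simple roots. To do so, add $\lambda_lt^{ec-b_l}$ to the truncation of $\phi_l^{-1}$; at each step only finitely many values of $\lambda_l\in\QQ$ have to be avoided. Index the roots $t_i$ of $\beta_l$ by a set $B_l$, let $B$ be the disjoint union of the $B_l$, and write $l(i)=l$ for $i\in B_l$. The vectors $p_i=p(t_i)$ define distinct smooth points of $C$, denoted by the same letters. Division by $\beta_l$ gives
\[
\cO_C(e)\Bigl(-\sum_{i\in B_l}p_i\Bigr)\cong\cL(b_l,\phi_l).
\]
For $\nu=(\nu_0,\ldots,\nu_s)\in\NN^{s+1}$ we therefore have
\[
\cM_\nu:=\cO_C(e|\nu|)\Bigl(-\sum_{i\in B}\nu_{l(i)}p_i\Bigr)\cong\cL\bigl((N-2)\nu_0,\ \phi_0^{\nu_0}\cdots\phi_s^{\nu_s}\bigr).
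\]
Define $\delta(\nu)=1$ if $\nu_0=1$ and $\Theta(\nu_1,\ldots,\nu_s)=0$, and $\delta(\nu)=0$ otherwise. For $\nu\ne0$ we claim that
\begin{equation}\label{eq:h1}
h^1(\cM_\nu)=\begin{cases}N-2&\text{if }\nu_0=0,\\ \delta(\nu)&\text{if }\nu_0\ge1.\end{cases}
\end{equation}
Indeed, if $\nu_0=0$, then $\prod\phi_l^{\nu_l}$ is not constant, so $h^0(\cM_\nu)=0$ and \eqref{eq:line} applies. If $\nu_0=1$, then $h^1=h^0$. This number is $1$ when the coefficient of $t^{N-1}$ in $\prod\phi_l^{\nu_l}$ vanishes and $0$ otherwise, so it equals $\delta(\nu)$ by Lemma~\ref{lemma:coefficient}. If $\nu_0\ge2$, then the degree is at least $N-1$.

For $\nu\in\NN^{s+1}$ and $k\in\NN^B$ put
\begin{equation}\label{eq:dm}
\kappa=|k|,\qquad d=e|\nu|-\kappa,\qquad m_i=\nu_{l(i)}-\kappa+2k_i\quad(i\in B).
\end{equation}
Let $E(\nu,k)$ be the space of forms of degree $d$ on $\PP^N$ having multiplicity at least $m_i$ at $p_i$ for all $i\in B$.

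\begin{proposition}\label{prop:fat}
{\rm(i)} There is a piecewise quasi-polynomial $f$ such that
\[
\dim E(\nu,k)=\begin{cases}f(\nu,0)+\delta(\nu)&\text{if }k=0,\\ f(\nu,k)&\text{if }k\neq0.\end{cases}
\]

{\rm(ii)} If $\nu\ne0$ and $\nu_0=0$, then all elements of $E(\nu,0)$ vanish on $C$, but not all of them are sections of $\cI^2(d)$.
\end{proposition}

\begin{proof}
The signs of the $m_i$ divide the set of pairs $(\nu,k)$ into finitely many polyhedral regions. Consider first a region where at most two of the $m_i$ are positive. Move the corresponding points to coordinate points. Then $\dim E(\nu,k)$ counts the monomials of degree $d$ in which at most two specified exponents are bounded by the corresponding numbers $d-m_i$, so it is piecewise quasi-polynomial. Such a region contains no pair $(\nu,0)$ with $\nu\ne0$.

Suppose now that at least three of the $m_i$ are positive, and let $\bar\nu=\max\nu_l$. Adding three inequalities $\kappa<\bar\nu+2k_i$ gives $\kappa<3\bar\nu$. In particular $\nu\ne0$. With $M=4\bar\nu$ we obtain
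\[
m_i\le\bar\nu+\kappa\le M,\qquad d\ge 26\bar\nu\ge 3M.
\]
Let $\cJ$ be the ideal sheaf of the union of the $m_i^+$-fold points at the $p_i$, and put $\cJ_j=\cJ\cap\cI^j$. Then $\cJ_0=\cJ$ and $\cJ_M=\cI^M$. In formal coordinates at $p_i$ for which $C$ is an axis, all these ideals are monomial, and one reads off that
\[
\cJ_j/\cJ_{j+1}\cong(\cI^j/\cI^{j+1})\otimes\cO_C\Bigl(-\sum_i(m_i-j)^+p_i\Bigr).
\]
As $\cI(3)$ is globally generated, $(\cJ_j/\cJ_{j+1})(d)$ is a quotient of a sum of copies of the line bundle
\[
\cN_j=\cO_C(d-3j)\Bigl(-\sum_i(m_i-j)^+p_i\Bigr).
\]
For $j=0$ it equals $\cN_0$.

Let us estimate the degree of $\cN_j$ for $0\le j<M$. We have
\[
(m_i-j)^+\le\nu_{l(i)}-\min(\nu_{l(i)},\kappa+j)+2k_i .
\]
Moreover $ec|\nu|-\sum_i\nu_{l(i)}=\deg\cM_\nu\ge0$, each $B_l$ has at least $28c$ elements, and $\kappa+j\le7\bar\nu$. It follows that
\begin{align*}
\deg\cN_j&\ge 28c\min(\bar\nu,\kappa+j)-(c+2)\kappa-3cj\\
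&\ge 4c(\kappa+j)-3c(\kappa+j)=c(\kappa+j).
\end{align*}
Thus, unless $j=\kappa=0$, the bundle $\cN_j$ is globally generated and $H^1(\cN_j)=0$. Since $C$ is a curve, the quotient $(\cJ_j/\cJ_{j+1})(d)$ then has no higher cohomology. By Lemma~\ref{lemma:regular}, neither has $\cJ_M(d)$. Descending induction gives
\begin{equation}\label{eq:vanishing}
H^1(\cJ_j(d))=H^2(\cJ_j(d))=0\qquad(1\le j\le M).
\end{equation}
Therefore $H^1(\cJ(d))\cong H^1(\cN_0)$, and
\[
\dim E(\nu,k)=\binom{d+N}{N}-\sum_{i\in B}\binom{m_i^++N-1}{N}+h^1(\cN_0).
\]
The last term is zero for $k\ne0$. For $k=0$ we have $\cN_0=\cM_\nu$, so it is given by \eqref{eq:h1}. This proves (i).

In the situation of (ii) we have $H^0(\cN_0)=0$, whence $E(\nu,0)=H^0(\cJ_1(d))$. By \eqref{eq:vanishing} this space maps onto $H^0((\cJ_1/\cJ_2)(d))$. The latter is non-zero, because $(\cJ_1/\cJ_2)(d)$ is a non-zero globally generated sheaf.
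\end{proof}

\section{Fixed point subspaces of a solvable group}\label{sec:group}

Keep the notation of Section~\ref{sec:fat}. Let $V$ have the basis $x_i,y_i$ ($i\in B$), $w_0,\ldots,w_s$, so that $n=2|B|+s+1$, and let $V_i=Kx_i\oplus Ky_i$. Following Nagata \cite{N}, let the vector group
\[
U=\Bigl\{\sigma\in K^B\ \Big|\ \sum_{i\in B}\sigma_ip_i=0\Bigr\}
\]
act by $y_i\mapsto y_i+\sigma_ix_i$, fixing the $x_i$ and the $w_l$. Let the torus $T=K^\times\times(K^\times)^B$, with elements $(\tau,\xi)$, act by
\[
x_i\mapsto\xi_ix_i,\qquad y_i\mapsto\tau\xi_iy_i,\qquad
w_l\mapsto\Bigl(\tau\prod_{i\in B}\xi_i\Bigr)^{-e}\Bigl(\prod_{i\in B_l}\xi_i\Bigr)w_l.
\]
Then $T$ normalizes $U$, and $G_\Theta=UT$ is a connected solvable subgroup of
\[
L=\prod_{i\in B}GL(V_i)\times\prod_{l=0}^sGL(Kw_l).
\]
The irreducible polynomial representations of $L$ are
\[
W(a,k,\nu)=\bigotimes_{i\in B}\bigl(S^{a_i}(V_i)\otimes(\textstyle\bigwedge^2V_i)^{\otimes k_i}\bigr)\otimes Kw^\nu
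\qquad(a,k\in\NN^B,\ \nu\in\NN^{s+1}).
\]
The highest weight has the components $(a_i+k_i,k_i)$ and $\nu_l$. The algebra $S(V)$ is the direct sum of the $W(a,0,\nu)$, each occurring once.

\begin{proposition}\label{prop:fixed}
The space $W(a,k,\nu)^{G_\Theta}$ is zero unless
\begin{equation}\label{eq:a}
a_i=e|\nu|-\nu_{l(i)}-2k_i\qquad\text{for all }i\in B.
\end{equation}
If \eqref{eq:a} holds, then it is isomorphic to $E(\nu,k)$.
\end{proposition}

\begin{proof}
The group $U$ acts trivially on the one-dimensional factors. An element of $\bigotimes S^{a_i}(V_i)$ has the form $x^ag(v)$, where $v_i=y_i/x_i$ and $g$ is a polynomial of degree at most $a_i$ in $v_i$. Any $c+1$ of the vectors $p_i$ span $K^{N+1}$. So the element is fixed by $U$ if and only if $g(v)=h(\sum v_ip_i)$ for a polynomial $h$ on $K^{N+1}$, and $h$ is then unique. The decomposition into $T$-weight vectors corresponds to the decomposition of $h$ into homogeneous components.

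Let $h$ be homogeneous of degree $d$. By Taylor's formula at $p_i$, the degree of $g$ in $v_i$ is $d-\mult_{p_i}h$. So the condition on $g$ says that $\mult_{p_i}h\ge d-a_i$ for all $i$. The corresponding vector of $W(a,k,\nu)$ has $T$-weight
\[
\tau^{d+|k|-e|\nu|}\prod_{i\in B}\xi_i^{a_i+2k_i-e|\nu|+\nu_{l(i)}}.
\]
This weight is trivial exactly when \eqref{eq:a} holds and $d=e|\nu|-|k|$. In that case $d-a_i$ is the number $m_i$ of \eqref{eq:dm}.
\end{proof}

\begin{proposition}\label{prop:nonfg}
The algebra $S(V)^{G_\Theta}$ is not finitely generated.
\end{proposition}

\begin{proof}
The proof of Proposition~\ref{prop:fixed} identifies it with the $\NN^{s+1}$-graded algebra $\bigoplus_\nu E(\nu,0)$, in which the product is the multiplication of forms and $E(0,0)=K$. Let $\nu\ne0$ and $\nu_0=0$. An element of degree $\nu$ which is a sum of products of elements of non-zero degrees is a section of $\cI^2(e|\nu|)$, because every factor vanishes on $C$ by Proposition~\ref{prop:fat}(ii). The same proposition shows that not every element of degree $\nu$ is such a section. So a generator is needed in each of these infinitely many degrees.
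\end{proof}

\section{Applications in noncommutative invariant theory}\label{sec:applications}

We return to an arbitrary field $K$ of characteristic $0$.

\begin{theorem}\label{thm:main}
From a polynomial $\Theta\in\mathbb{Z}[X_1,\ldots,X_s]$ one can construct algorithmically positive integers $n,\gamma_0,\gamma$ and a connected solvable subgroup $G\le GL_n$, defined over $\QQ$, with the following properties.
\begin{itemize}
\item[(i)] For every proper variety $\fR$ there are a nice series $P_{\fR}(q)$ and positive integers $c_{\fR}(\mu)$ such that
\[
H(F_n(\fR)^G,q)=P_{\fR}(q)+\sum_{\mu\in\NN^s,\ \Theta(\mu)=0}c_{\fR}(\mu)\,q^{\gamma_0+\gamma|\mu|}.
\]
For the commutative variety all $c_{\fR}(\mu)$ are equal to $1$.
\item[(ii)] The algebra $S(V)^G$ is not finitely generated.
\item[(iii)] If $\Theta$ has no zero in $\NN^s$, then $G$ satisfies the conditions of Theorem~\ref{thm:criterion}.
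\end{itemize}
\end{theorem}

\begin{proof}
First let $K$ be algebraically closed, and take $G=G_\Theta$. Part (ii) is Proposition~\ref{prop:nonfg}. For $\mu\in\NN^s$ let $W^{(\mu)}=W(a,0,\nu)$, where $\nu=(1,\mu)$ and $a$ is given by \eqref{eq:a} with $k=0$. By Propositions~\ref{prop:fat} and \ref{prop:fixed}, there is a piecewise quasi-polynomial $\tilde f$ such that
\[
\dim W_\eta^G=\begin{cases}\tilde f(\eta)+1&\text{if }W_\eta=W^{(\mu)}\text{ for a zero }\mu\text{ of }\Theta,\\ \tilde f(\eta)&\text{otherwise.}\end{cases}
\]
If $\Theta$ has no zero, then Proposition~\ref{prop:transfer} gives condition (iii) of Theorem~\ref{thm:criterion}. This proves (iii).

The representation $W^{(\mu)}$ is homogeneous of degree
\[
|a|+|\nu|=(e|B|+1)|\nu|-\sum_{l=0}^s\nu_l(ec-b_l)=\gamma_0+\gamma|\mu|,
\]
where $\gamma=e|B|+1-ec$ and $\gamma_0=\gamma+N-2$. Decompose $F_n(\fR)$ as a representation of $L$ and take $G$-invariants. The contribution of $\tilde f$ is nice by Proposition~\ref{prop:transfer}. So the formula in (i) holds with $c_{\fR}(\mu)=[F_n(\fR):W^{(\mu)}]$. This multiplicity is positive, since $F_n(\fR)$ maps onto $S(V)$, which contains $W^{(\mu)}$ exactly once.

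It remains to discuss the field of definition. The polynomials $\beta_l$ have rational coefficients. Let the absolute Galois group of $\QQ$ act semilinearly on the $\overline{\QQ}$-span of the basis of $V$, fixing the $w_l$ and permuting the $x_i$ and the $y_i$ as it permutes the roots $t_i$. This action preserves $U$ and $T$. Hence $G_\Theta$ is defined over $\QQ$ in the basis consisting of the $w_l$ and the vectors
\[
\sum_{i\in B_l}t_i^jx_i,\qquad \sum_{i\in B_l}t_i^jy_i\qquad(0\le l\le s,\ 0\le j<|B_l|).
\]
A rational basis of its Lie algebra can be computed from the $\beta_l$. For general $K$ let $G$ be the group of $K$-points. It is Zariski dense in $G_\Theta$ by \cite[Corollary 18.3]{Bo}, so taking invariants commutes with extension of scalars to $\overline K$. Such an extension affects neither Hilbert series nor finite generation.
\end{proof}

Taking $\Theta=1$ we obtain the following.

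\begin{corollary}\label{cor:strict}
There is a group $G\le GL_n$ which satisfies the conditions of Theorem~\ref{thm:criterion} although $S(V)^G$ is not finitely generated. In particular, these conditions are strictly weaker than {\rm(FG)}.
\end{corollary}

\begin{corollary}\label{cor:transcendental}
There is a group $G\le GL_n$ such that for every proper variety $\fR$ the series $H(F_n(\fR)^G,q)$ has the unit circle as a natural boundary, and hence is transcendental. For this group $H(S(V)^G,q)$ differs by a rational function from the theta series $\sum_{j\ge0}q^{\gamma_0+\gamma(j^2+j)}$.
\end{corollary}

\begin{proof}
Take $\Theta=X_2-X_1^2$. The sum in Theorem~\ref{thm:main}(i) has infinitely many non-zero terms and arbitrarily long gaps. So its coefficients do not eventually satisfy a linear recurrence, and the Hilbert series is not rational. Its coefficients are integers of polynomial growth, since $H(F_n(\fR),q)$ is nice. By the P\'olya--Carlson Theorem \cite{Ca}, an integral power series converging in the unit disc is either rational or has the unit circle as a natural boundary.
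\end{proof}

\begin{corollary}\label{cor:undecidable}
Fix a proper variety $\fR$. There is no algorithm which, given $n$ and a rational basis of the Lie algebra of a connected solvable algebraic group $G\le GL_n$, decides whether $H(F_n(\fR)^G,q)$ is rational.
\end{corollary}

\begin{proof}
Given $\Theta_0\in\mathbb{Z}[X_1,\ldots,X_{s-2}]$, apply Theorem~\ref{thm:main} to
\[
\Theta=\Theta_0^2+(X_1+\cdots+X_s-X_s^2)^2.
\]
If $\Theta_0$ has no zero in non-negative integers, then the Hilbert series is rational. Otherwise the numbers $|\mu|$ with $\Theta(\mu)=0$ are squares, and every large square occurs. Then the series is not rational, by the gap argument above. By Matiyasevich's theorem \cite{Mat}, no algorithm decides whether $\Theta_0$ has a zero in non-negative integers.
\end{proof}

\section{Small groups in commutative invariant theory}\label{sec:small}

In this section $K=\CC$. The groups $G_\Theta$ have large dimension and contain a large torus. In the commutative case either feature can be avoided.

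\begin{theorem}\label{thm:small}
{\rm(i)} If the unipotent radical of a closed subgroup $G\le GL_n$ has dimension at most one, then $G$ satisfies the conditions of Theorem~\ref{thm:criterion}.

{\rm(ii)} The three-dimensional group $G=\Ga^2\rtimes\Gm$, where $\Gm$ acts on $\Ga^2$ by scalars, has a representation $V$ such that $H(S(V)^G,q)$ is not rational.

{\rm(iii)} Some vector group $G=\Ga^g$ has a representation $V$ such that $H(S(V)^G,q)$ is not rational.
\end{theorem}

Part (i) is included for comparison. The invariants of the radical in $S(V^{\oplus n})$ are finitely generated by Weitzenb\"ock's theorem \cite{We}, and the reductive quotient of $G$ acts on them, so Remark~\ref{remark:FG} applies.

For (ii) and (iii) we use a curve on a quartic surface with irrational ample cone, as in \cite{Cu} and \cite{Ku}. The additional point is to choose the curve rational, so that it can be built into a representation.

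By \cite{Mo} (see also \cite[Theorem 1.1]{Kn}) there is a smooth quartic $X\subset\PP^3$ whose Picard group has a basis consisting of the hyperplane class $H$ and a curve of degree $6$ and genus $3$. The intersection form is $4(x^2+3xy+y^2)$. It does not take the value $-2$, and it vanishes only at the origin. So by adjunction every curve on $X$ has positive self-intersection. By the Riemann--Roch, Nakai and Kodaira theorems, a non-zero class $D$ is effective if and only if $D^2>0$ and $D\cdot H>0$. In that case $D$ is ample and
\[
h^0(D)=2+\tfrac12D^2,\qquad h^1(D)=0.
\]

Every effective divisor on a projective K3 surface is linearly equivalent to a sum of rational curves; this is due to Bogomolov and Mumford, see \cite{LL}. The effective cone of $X$ has irrational boundary rays, so it is not spanned by finitely many curves. Only finitely many effective classes have degree at most $16$. Hence $X$ contains an irreducible, possibly singular, rational curve $Y$ of degree $k>16$ whose class is not proportional to $H$. Let $F=(F_0,\ldots,F_3)$ be binary forms of degree $k$ parametrizing $Y$.

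Put $Q(u)=(H-uY)^2=4-2ku+Y^2u^2$. The Hodge index theorem gives $4Y^2<k^2$, so $Q(4/k)<0$. The roots of $Q$ are therefore conjugate real quadratic irrationals, and their sum is $2k/Y^2\le k/2$. Thus they satisfy
\begin{equation}\label{eq:roots}
0<u_1<4/k<u_2<k/2 .
\end{equation}
For $m\ge1$ the class $dH-mY$ is effective if and only if $m<u_1d$.

For $d,m\in\mathbb{Z}$ let $\rho(d,m)$ be the dimension of the space of forms $f$ of degree $d$ on $\PP^3$ with $\mult_Yf\ge m$. It is zero for $m>d$.

\begin{lemma}\label{lemma:irrational}
For every integer $w\ge k$ the series $\Sigma_w(q)=\sum_{d,m}\rho(d,m)q^{wd-m}$ is not rational.
\end{lemma}

\begin{proof}
The ideal sheaf $\cI_Y$ of $Y$ in $\PP^3$ is locally generated by a regular sequence, consisting of an equation of $X$ and an equation of $Y$ on $X$. So its powers have no embedded components, and $\rho(d,m)=h^0(\cI_Y^m(d))$ for $m\ge0$. For $m\ge1$ we have the exact sequence
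\[
0\to\cI_Y^{m-1}(d-4)\to\cI_Y^m(d)\to\cO_X(dH-mY)\to0 .
\]
We claim that
\begin{equation}\label{eq:recursion}
\rho(d,m)=\rho(d-4,m-1)+h^0(dH-mY)\qquad(m\ge1).
\end{equation}
This is clear if $dH-mY$ is not effective. Otherwise $m<u_1d$. Since $4u_1<1$, we then have $m-j<u_1(d-4j)$ for $0\le j\le m$, so all the classes $(d-4j)H-(m-j)Y$ are ample. Line bundles on $\PP^3$ have vanishing $H^1$, and repeated use of the exact sequence gives $H^1(\cI_Y^{m-1}(d-4))=0$. This proves the claim.

The terms of $\Sigma_w$ with $m\le0$ form a rational function, and so do those with $m=0$. Hence by \eqref{eq:recursion} the series $(1-q^{4w-1})\Sigma_w$ differs by a rational function from
\[
A(q)=\sum_{0<m<u_1d}\Bigl(2+\tfrac12d^2Q(m/d)\Bigr)q^{wd-m}.
\]
Comparing the sum with an integral, we find
\begin{align*}
\lim_{q\to1^-}(1-q)^4A(q)&=\int_0^{u_1}\!\!\int_0^\infty\tfrac12x^3Q(u)\exp(-(w-u)x)\,dx\,du\\
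&=3\int_0^{u_1}\frac{Q(u)}{(w-u)^4}\,du .
\end{align*}
As $\deg Q=2$, the last integrand has an antiderivative $\Psi\in\QQ(u)$. If $A$ were rational, then it would lie in $\QQ(q)$ and the limit would be a rational number. So $\Psi(u_1)\in\QQ$, and by conjugation $\Psi(u_1)=\Psi(u_2)$. But $w>u_2$ by \eqref{eq:roots}, so $\Psi$ is strictly decreasing on $[u_1,u_2]$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lemma:order}
Let $\zeta=\zeta_0+\epsilon\zeta_1+\epsilon^2\zeta_2+\cdots$ be a polynomial in $\epsilon$ whose coefficients are polynomial maps from an affine space to $\CC^4$. Suppose that $(\zeta_0,\zeta_1)$ is a dominant map to $\hat Y\times\CC^4$, where $\hat Y$ is the affine cone over $Y$. Then for every non-zero form $f$ the order of $f(\zeta)$ in $\epsilon$ is $\mult_Yf$.
\end{lemma}

\begin{proof}
Let $m=\mult_Yf$. At the points of $\hat Y$ all Taylor terms of $f$ of degree less than $m$ vanish. So $f(\zeta)=\epsilon^mf_m(\zeta_0;\zeta_1)+O(\epsilon^{m+1})$, where $f_m(y;\cdot)$ is the Taylor term of degree $m$ at $y$. By the choice of $m$, the function $f_m$ is not identically zero on $\hat Y\times\CC^4$.
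\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}(ii)]
Let $(s,t)\in\Ga^2$ act on $\CC[\alpha,\beta]\oplus\CC[\alpha,\beta]^4$ by the translation $(\alpha,\beta)\mapsto(\alpha+s,\beta+t)$. Write $\mathbf{e}$ for the constant $1$ of the first summand, and $\mathbf{e}_0,\ldots,\mathbf{e}_3$ for the standard basis of the second. Let $M_0$ be the span of
\[
z_i=F_i(\alpha,\beta)\mathbf{e}+\alpha^{k-1}\mathbf{e}_i\qquad(0\le i\le3).
\]
For $1\le j\le k$ let $M_j=\CC[\alpha,\beta]_{k-j}\oplus(\CC[\alpha,\beta]_{k-j-1})^4$, where subscripts denote homogeneous components. Then $M=M_0\oplus\cdots\oplus M_k$ is stable under $\Ga^2$. Put $V=M\oplus\langle x,y_1,y_2\rangle$, where $(s,t)$ fixes $x$ and sends $y_1,y_2$ to $y_1-sx$, $y_2-tx$. Let $\Gm$ act with weight $-j$ on $M_j$, weight $0$ on $x$, and weight $1$ on $y_1,y_2$. This defines a representation of $G=\Ga^2\rtimes\Gm$.

For $f\in S(M)$ let $f^\sharp$ be obtained from $(s,t)\cdot f\in S(M)[s,t]$ by substituting $s=y_1/x$ and $t=y_2/x$. Over the open set $x\ne0$, the equations $y_1=y_2=0$ define a slice for $\Ga^2$. Hence the $\Ga^2$-invariants in $S(V)[x^{-1}]$ are the finite sums $\sum_ax^af_a^\sharp$ with uniquely determined $f_a\in S(M)$. The map $f\mapsto f^\sharp$ preserves weights and degrees, and the part of weight zero in $S(M)$ is $\CC[z_0,\ldots,z_3]$. So $S(V)^G$ is spanned by those elements $x^af^\sharp$, with $f$ a form in the $z_i$, for which $a$ is at least the degree of $(s,t)\cdot f$ in $s,t$.

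Regard $s,t$ and a basis of $M$ as independent parameters. We have
\[
\epsilon^k\,(s/\epsilon,t/\epsilon)\cdot z_i=F_i(s,t)\mathbf{e}+\epsilon\,(s^{k-1}\mathbf{e}_i+\ell_i)+O(\epsilon^2),
\]
where $\ell_i$ involves only $s$, $t$ and the basis vectors $\alpha\mathbf{e}$, $\beta\mathbf{e}$. So Lemma~\ref{lemma:order} applies. It shows that for a form $f$ of degree $d$, the degree of $(s,t)\cdot f$ in $s,t$ is $kd-\mult_Yf$. Since $x^af^\sharp$ has degree $a+d$, we get
\[
H(S(V)^G,q)=\sum_{d,a}\rho(d,kd-a)q^{a+d}=\Sigma_{k+1}(q).
\]
Now apply Lemma~\ref{lemma:irrational}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}(iii)]
We use the action of a vector group on a local algebra, as in \cite{HT}. Let $\mathfrak{n}$ be the direct product of the maximal ideals of the five algebras
\[
\CC[\alpha,\beta]/(\alpha,\beta)^{k+1},\qquad \CC[\eta_i]/(\eta_i^k)\quad(0\le i\le 3),
\]
and let $R=\CC\oplus\mathfrak{n}$. Define a linear surjection $\pi:\mathfrak{n}\to\CC^4$ as follows. It sends $(s\alpha+t\beta)^k$ to $F(s,t)$ for all $s,t$, it sends $\eta_i^{k-1}$ to the $i$th standard basis vector, and it kills the monomials of lower degree in each factor. The vector group $G=\exp(\ker\pi)$ acts on $R$ by multiplication. Let $V=R^*$.

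Write a point of $R$ as $x+v$ with $x\in\CC$ and $v\in\mathfrak{n}$. On the set $x\ne0$ we may use $x$ and $\log(1+v/x)$ as coordinates, and $G$ translates the latter by $\ker\pi$. Hence
\[
S(V)[x^{-1}]^G=\CC[x^{\pm1},z_0,\ldots,z_3],\qquad z=\pi(\log(1+v/x)).
\]
Grade $R$ by $\deg\alpha=\deg\beta=k-1$ and $\deg\eta_i=k$. Then all $z_i$ have the same non-zero weight, and $x$ has weight zero. So $S(V)^G$ is spanned by the polynomials of the form $x^af(z)$ with $f$ homogeneous. We have
\[
(-1)^{k-1}x^kz=\frac{\pi(v^k)}{k}-x\,\frac{\pi(v^{k-1})}{k-1}+O(x^2).
\]
Here $\pi(v^k)=F(s,t)$, where $s,t$ are the coefficients of $\alpha,\beta$ in $v$. The $i$th coordinate of $\pi(v^{k-1})$ is the $(k-1)$st power of the coefficient of $\eta_i$ in $v$, plus a function of the component of $v$ in the first factor. So Lemma~\ref{lemma:order} applies with $\epsilon=x$. If $\deg f=d$, then $x^af(z)$ is a polynomial exactly when $a\ge kd-\mult_Yf$, and its degree is $a$. Thus $H(S(V)^G,q)=\Sigma_k(q)$, which is not rational by Lemma~\ref{lemma:irrational}.
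\end{proof}

Theorem~\ref{thm:small} determines the least dimension of the unipotent radical in a non-rational example. It shows only that the least dimension of the group itself is two or three.

\begin{problem}
Is there a representation $V$ of $\Ga^2$ such that $H(S(V)^{\Ga^2},q)$ is not rational?
\end{problem}

A natural candidate is the six-dimensional representation in \cite{T}. Its algebra of invariants is the Cox ring of a surface whose effective cone has an irrational boundary ray if \cite[Conjecture 1.5]{T} is true.

\end{document}
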